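\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\KV}{K_0(\operatorname{Var}_\CC)}
\newcommand{\KS}{K_0(\operatorname{Stck}_\CC)}
\newcommand{\Kvar}[1]{K_0(\operatorname{Var}_{#1})}
\newcommand{\Mh}{\widehat{\mathcal M}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\Ind}{Ind}
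\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\disc}{disc}

\title[K3 surfaces in the Grothendieck ring of stacks]{On K3 Surfaces and Hyperk\"ahler Manifolds with Equal Classes in the Grothendieck Ring of Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Meinsma conjectured that $L$-equivalent hyperk\"ahler manifolds are $D$-equivalent. We show that this becomes false for K3 surfaces once $\LL-1$ is inverted along with $\LL$. It is false in every even dimension in the Grothendieck ring of stacks and in the completed Grothendieck ring. Our main example is an explicit two-parameter family of pairs of K3 surfaces with $\LL(\LL-1)^2([X]-[Y])=0$ whose transcendental lattices are not even rationally Hodge isometric. For a Kummer surface of Picard rank $20$, we determine all K3 surfaces with the same class in either ring. Their number is a ratio of class numbers.
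\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\KV$ be the Grothendieck ring of complex varieties and let $\LL=[\A^1]$. Smooth projective varieties $X$ and $Y$ are \emph{$L$-equivalent} if their classes agree in $\KV[\LL^{-1}]$, and \emph{$D$-equivalent} if their bounded derived categories of coherent sheaves are equivalent. Kuznetsov and Shinder \cite{KS} expected the second property to imply the first for simply connected varieties. Meinsma disproved this and proposed the opposite implication.

\begin{conjecture}[{\cite{Mei25}, \cite[Conjecture 1.1]{Mei24}}]\label{conj}
$L$-equivalent projective hyperk\"ahler manifolds are $D$-equivalent.
\end{conjecture}

He proved the conjecture for K3 surfaces $X$ of Picard rank $\rho\ne18$ whose transcendental lattice satisfies $\End(T(X)_\Q)=\Q$, and left open the case of real or complex multiplication \cite[Theorem 1.2]{Mei24}.

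The localisation at $\LL$ is the first of three rings in which motivic identities are usually stated:
\[
\KV[\LL^{-1}]\longrightarrow \KS\longrightarrow\Mh .
\]
The Grothendieck ring of stacks $\KS$ is obtained by also inverting all $\LL^m-1$ for $m\geq1$ \cite{Eke}. The ring $\Mh$ is the completion by dimension, in which motivic integrals take their values. Meinsma's proof uses only Efimov's Hodge realisation \cite{Efi}, so his theorem holds in all three rings.

We show that in the last two rings it fails for both real and complex multiplication. Let $D_n$ be the Dickson polynomial, defined by $D_n(u+u^{-1})=u^n+u^{-n}$.

\begin{theorem}[See Theorem \ref{thm:RM}]\label{intro:RM}
For very general $(a,b)\in\CC^2$, the elliptic K3 surfaces
\[
X\colon\ y^2=x^3+ax+b+D_{12}(w),\qquad
Y\colon\ y^2=x^3+ax-b+D_{12}(w)
\]
satisfy
\[
\LL(\LL-1)^2\,([X]-[Y])=0\quad\text{in }\KV,
\]
but there is no Hodge isometry $T(X)_\Q\simeq T(Y)_\Q$. In particular, $X$ and $Y$ are not $D$-equivalent, even after twisting by Brauer classes.
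\end{theorem}

In this example $T(Y)$ is the twist of $T(X)$, in the sense of \cite[Definition 2.3]{Mei24}, by the unit $2+\sqrt3$. Meinsma's hypothesis serves to exclude such twists, and the theorem shows that they occur.

Our second result describes whole equivalence classes. A K3 surface $X$ of Picard rank $20$ determines an order $\OO=\End(T(X))$ in an imaginary quadratic field $K$.

\begin{theorem}[See Theorem \ref{thm:class}]\label{intro:class}
Let $X$ be a Kummer surface of Picard rank $20$. For a K3 surface $Y$, the following are equivalent:
\begin{enumerate}
\item[i)] $[X]=[Y]$ in $\KS$;
\item[ii)] $[X]=[Y]$ in $\Mh$;
\item[iii)] the Hodge structures $H^2(X,\Z)$ and $H^2(Y,\Z)$ are stably isomorphic.
\end{enumerate}
Up to isomorphism there are exactly $|\Pic\OO|/|\Pic\OO_K|$ such surfaces $Y$, and no two of them are $D$-equivalent.
\end{theorem}

For these surfaces, then, the two rings retain exactly the information in the Hodge realisation. The multiplier of Theorem \ref{intro:RM} already gives arbitrarily large classes, and the examples extend to every even dimension.

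\begin{theorem}[See Theorems \ref{thm:many} and \ref{thm:HK}]\label{intro:many}
For every $N$ there are K3 surfaces $X_1,\dots,X_N$ such that the class of $X_i\times\A^1\times\Gm^2$ in $\KV$ is independent of $i$, while the Hodge structures $T(X_i)$ are pairwise non-isomorphic. For every $n\geq1$, the hyperk\"ahler manifolds $X_i^{[n]}$ have the same class in $\KS$, and no two of them are $D$-equivalent.
\end{theorem}

We do not settle Conjecture \ref{conj} as stated. The surfaces of Theorem \ref{intro:RM} are not $L$-equivalent (Proposition \ref{prop:notL}), and we make no claim about $L$-equivalence for the other examples. Our results do show that the conjecture cannot be proved, even for K3 surfaces, using only motivic measures whose targets have no $(\LL-1)$-torsion. This rules out the Hodge realisation and every invariant that extends to $\Mh$.

The $L$-equivalent K3 surfaces constructed in \cite{HL,IMOU,KS,SZ} are all $D$-equivalent. We know of no earlier pair of K3 surfaces that have the same class in one of the three rings without being $D$-equivalent.

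\subsection{Proof strategy}
An isomorphism of algebraic tori gives a relation in the Grothendieck ring whenever the classes of both tori can be computed. R\"okaeus \cite{Rok} computed the classes of quasi-split tori. Ganz applied this to isomorphic permutation lattices of $(\Z/p)^2\times(\Z/q)^2$ to construct classes of square zero. We know his work through the account of Becerra and Lupercio \cite[\S2]{BL}, who use it to construct additive torsion.

We apply this idea to dihedral groups. In our examples, most of the quotients that appear in a relation have classes that cancel, which leaves an equality between two varieties. The main technical result is the following.

\begin{proposition}[See Proposition \ref{prop:eta}]
Let the dihedral group $\gen{r,s}$, with $r$ a rotation of order $12$ and $s$ a reflection, act on a quasi-projective variety $W$. For a reflection $\sigma$ put
\[
\delta(\sigma)=[W/\gen\sigma]-[W/\gen{r^6,\sigma}]-[W/\gen{r^4,\sigma}]+[W/\gen{r^2,\sigma}].
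\]
Then $\LL(\LL-1)^2(\delta(s)-\delta(rs))=0$.
\end{proposition}

To prove it, we write the torus with lattice $\Z[\zeta_{12}]$ as a Weil restriction of a two-dimensional torus in two different ways. We apply the relation to dihedral covers of elliptic surfaces, which van Geemen and Sch\"utt \cite{GS} used to construct K3 surfaces with real multiplication.

For Theorem \ref{intro:class} we prove a second relation, which for elliptic curves is an additive counterpart of Kani's isogeny diamond \cite{Kan}. Its multiplier depends on an auxiliary prime. Varying that prime removes the multiplier in $\KS$.

\subsection{Structure of the paper}
Section \ref{sec:prelim} collects background. Section \ref{sec:tori} proves the two dihedral relations. Sections \ref{sec:RM} and \ref{sec:CM} apply them to surfaces with real and complex multiplication. Section \ref{sec:app} treats hyperk\"ahler manifolds and discusses what remains of Conjecture \ref{conj}.

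\section{Grothendieck rings and Hodge structures}\label{sec:prelim}

\subsection{K3 surfaces and Hodge realisation}
All K3 surfaces are complex and projective, and we refer to \cite{Huy} for standard facts. The algebra $\End(T(X)_\Q)$ of Hodge endomorphisms is a totally real field or a CM field, and taking adjoints acts on it by complex conjugation. For a self-adjoint endomorphism $\phi$, we write $T(X)_\phi$ for the Hodge structure $T(X)$ with the form $(\phi(x)\cdot y)$.

A $D$-equivalence of K3 surfaces, or of manifolds of $\operatorname{K3}^{[n]}$-type, induces a Hodge isometry of transcendental lattices; see \cite{Orl} and \cite[Corollary 9.3]{Bec}. A twisted derived equivalence of K3 surfaces induces a rational one \cite{HS}.

Polarisable integral Hodge structures $H_1,H_2$ are \emph{stably isomorphic} if $H_1\oplus H\simeq H_2\oplus H$ for some such $H$.

\begin{lemma}\label{lem:hodge}
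Let $X$ and $Y$ be K3 surfaces.
\begin{enumerate}
\item[i)] If $[X]=[Y]$ in $\Mh$, then $H^2(X,\Z)$ and $H^2(Y,\Z)$ are stably isomorphic.
\item[ii)] If $H^2(X,\Z)$ and $H^2(Y,\Z)$ are stably isomorphic, then so are $T(X)$ and $T(Y)$, and $\disc T(X)=\disc T(Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The weight two part of the Hodge realisation \cite[\S3]{Efi} sends $[Z]\LL^{-m}$, for $Z$ smooth and projective, to the stable isomorphism class of $H^{2m+2}(Z,\Z)(m)$. This vanishes if $\dim Z\leq m$. Such elements generate the subgroup of classes of dimension at most zero, which contains the kernel of the map to $\Mh$. This proves i). Part ii) is shown in the proofs of \cite[Lemma 3.7]{Efi} and \cite[Lemma 4.1]{Mei24}.
\end{proof}

\subsection{Burnside rings}
For a finite group $G$, let $B(G)$ be the Grothendieck ring of finite $G$-sets. Its elements are determined by their \emph{marks} $m_H(S)=|S^H|$, where $H$ runs over the subgroups of $G$. We apply marks to $B(G)[t]$ coefficientwise.

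A quasi-projective complex $G$-variety $W$ defines an additive map
\[
\rho_W\colon B(G)[t]\to\KV,\qquad [G/H]\,t^d\mapsto[W/H]\,\LL^d.
\]
If $W=G\times_NW'$ is induced from a subgroup $N$, then $\rho_W(\alpha)=\rho_{W'}(\alpha|_N)$.

For a $G$-torsor $P$ over a field $k\supset\CC$, the same formula defines a ring homomorphism $\rho_P\colon B(G)[t]\to\Kvar k$. A $G$-lattice $\Lambda$ defines a torus over $k$,
\[
\mathbb T_P(\Lambda)=\bigl(P\times(\Lambda\otimes\Gm)\bigr)/G.
\]
Stratifying a twisted affine space by the vanishing of coordinates gives the following known result.

\begin{lemma}[{\cite[Lemma 2.2]{BL}, after R\"okaeus and Ganz}]\label{lem:quasisplit}
For a finite $G$-set $S$ there is an element $Q_S\in B(G)[t]$ such that $\rho_P(Q_S)=[\mathbb T_P(\Z[S])]$ for all $P$, and
\[
m_H(Q_S)=\prod_{O\in H\backslash S}(t^{|O|}-1).
\]
\end{lemma}

\section{Tori and dihedral quotients}\label{sec:tori}

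Let $G=\gen{r,s\mid r^n=s^2=(rs)^2=1}$. For $k\mid n$, let $C_k\subset\gen r$ be the subgroup of order $k$. Given distinct primes $p,q$ dividing $n$ and a subgroup $A\subset G$, put
\[
\Delta(A)=[G/A]-[G/C_pA]-[G/C_qA]+[G/C_{pq}A].
\]
We study the two elements
\begin{align*}
\theta_{p,q}&=\Delta(\gen s)+\Delta(\gen{rs})-\Delta(1)&&\text{for }n=pq,\\
\eta&=\Delta(\gen s)-\Delta(\gen{rs})&&\text{for }n=12,\ (p,q)=(2,3).
\end{align*}
For $n=12$ we write $G_0=\gen{r^2,s}$ and $G_1=\gen{r^2,rs}$. Both are dihedral of order $12$.

\begin{lemma}\label{lem:marks}
The only nonzero mark of $\theta_{p,q}$ is $m_G=2$. The only nonzero marks of $\eta$ are $m_{G_0}=2$ and $m_{G_1}=-2$. In particular, $\eta|_{G_0}=\theta_{2,3}$.
\end{lemma}
\begin{proof}
Let $G$ act on the circle $S^1$ in the standard way, with the fixed points of the reflections as vertices. The equivariant Euler characteristic of the circle $S^1/C_k$ is
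\[
\chi_k=[G/C_k\gen s]+[G/C_k\gen{rs}]-[G/C_k].
\]
Let $H\subset G$ and $d=|H\cap\gen r|$. The mark $m_H(\chi_k)$ is the Euler characteristic of the fixed set. It is $2$ if $H$ contains a reflection and $d\mid k$, and zero otherwise. We have $\theta_{p,q}=\sum_{k\mid pq}\mu(k)\chi_k$, where $\mu$ is the M\"obius function. The sum of $\mu(k)$ over $d\mid k\mid pq$ is $1$ if $d=pq$ and zero otherwise. This proves the first claim.

Now let $n=12$ and $k\mid6$. The sets $G/C_k\gen s$ and $G/C_k\gen{rs}$ are the vertices and the edges of a regular polygon with an even number $12/k$ of sides. The difference of their marks at $H$ is $2(-1)^j$ if $H$ contains a reflection $r^js$ and $d\mid k$, and zero otherwise. The same M\"obius sum gives the second claim.
\end{proof}

\begin{lemma}\label{lem:spread}
Let $\alpha$ be $\theta_{p,q}$ or $\eta$, and let $g\in\Z[t]$. Suppose that $\rho_P(g\alpha)=0$ for every $G$-torsor $P$ over every field containing $\CC$. Then $g(\LL)\rho_W(\alpha)=0$ for every quasi-projective $G$-variety $W$.
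\end{lemma}
\begin{proof}
Stratifying by stabilisers, we may assume that $W=G\times_NW'$, where all points of $W'$ have the same stabiliser $H$ and $N$ is its normaliser.

If $H\cap\gen r\neq1$, then $C_p$ or $C_q$ acts trivially on $W$, and the four terms of each $\rho_W(\Delta(A))$ cancel in pairs. If $H$ is generated by a reflection, then $|N|\leq4$, so $\alpha|_N=0$ by Lemma \ref{lem:marks}.

In the remaining case the action is free. Apply the hypothesis over a generic point of $W/G$. The resulting equality follows from finitely many isomorphisms and scissor relations, which extend over a nonempty open subset $U\subset W/G$. This proves the claim for the preimage of $U$, and we conclude by Noetherian induction.
\end{proof}

\subsection{The hexagonal torus}
The computation below uses the standard link from a sextic del Pezzo surface to a quadric; compare \cite{LSZ}.

\begin{lemma}\label{lem:hexagon}
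Let $n=6$ and $\omega=e^{2\pi i/6}$. Let $r$ act on $\Z[\omega]$ as multiplication by $\omega$, and $s$ as complex conjugation. There is an element $\tau\in B(G)[t]$ such that $\rho_P(\tau)=[\mathbb T_P(\Z[\omega])]$ for all $P$. Its mark at a subgroup $H$ with $|H\cap\gen r|=d$ is
\[
\begin{array}{c|cccc}
d&1&2&3&6\\\hline
H\subset\gen r&(t-1)^2&(t+1)^2&t^2+t+1&t^2-t+1\\
H\not\subset\gen r&t^2-1&t^2+1&t^2\pm t+1&t^2-t+1
\end{array}
\]
where the sign is $+$ for $\gen{r^2,s}$ and $-$ for $\gen{r^2,rs}$.
\end{lemma}
\begin{proof}
We omit $\rho_P$ from the notation. The fan whose rays are spanned by the sixth roots of unity compactifies the torus to a del Pezzo surface $S$ of degree $6$. Its three geometric conic bundles form the $G$-set $A=G/\gen{r^3,s}$. Its two geometric contractions to $\PP^2$ form the $G$-set $B=G/\gen{r^2,s}$. Let $h,h'$ be the corresponding pullbacks of a line, so that $h\cdot h'=2$.

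Blow up the identity of the torus, with exceptional curve $e$. The three conics through this point become disjoint $(-1)$-curves. Contracting them gives a form $Q$ of $\PP^1\times\PP^1$ with rulings $h-e$ and $h'-e$. The image of $e$ provides a rational point on $Q$. Blowing up this point and contracting the two rulings through it gives $\PP^2$. Hence
\[
[Q]=\LL^2+B\LL+1,\qquad [S]=\LL^2+(A+B-1)\LL+1.
\]

The boundary of the torus is a hexagon of lines. Its components form the $G$-set $AB=G/\gen s$, its nodes form $G/\gen{rs}$, and the branches at its nodes form $G/1$. Its class is therefore $AB(\LL+1)-[G/1]+[G/\gen{rs}]$. So we may take
\[
\tau=t^2-(A-1)(B-1)t+1-\chi_1,
\]
with $\chi_1$ as in the proof of Lemma \ref{lem:marks}.

The mark of $1-\chi_1$ is $-1$ at a subgroup generated by one reflection, and $1$ otherwise. The mark of $A-1$ is $-1$ if $3\mid d$. If $3\nmid d$, it is $2$ for $H\subset\gen r$ and $0$ for other $H$. The mark of $B-1$ is $1$ if $H\subset\gen{r^2,s}$, and $-1$ otherwise. This gives the table.
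\end{proof}

\subsection{Weil restriction}
Let $k'/k$ be a quadratic \'etale algebra. Write $x\mapsto\bar x$ for the conjugation on $\Kvar{k'}$, and $\Tr$ for the map that regards a $k'$-variety as a $k$-variety. Weil restriction of quasi-projective varieties extends to a map $\Res\colon\Kvar{k'}\to\Kvar k$ with
\begin{equation}\label{eq:res}
\Res(x+y)=\Res(x)+\Res(y)+\Tr(x\bar y).
\end{equation}
Indeed, the rule $(x,u)+(y,v)=(x+y,u+v+\Tr(x\bar y))$ makes $\Kvar{k'}\times\Kvar k$ an abelian group, and $Z\mapsto([Z],[\Res Z])$ satisfies the scissor relations in this group.

In the same way, a subgroup $G'\subset G$ of index two gives a map $\Nm\colon B(G')[t]\to B(G)[t]$ determined by
\begin{align*}
\Nm([S]t^d)&=[\operatorname{Map}_{G'}(G,S)]\,t^{2d},\\
\Nm(x+y)&=\Nm(x)+\Nm(y)+\Ind(x\bar y).
\end{align*}
Here the bar denotes conjugation by an element outside $G'$. Its marks are
\begin{equation}\label{eq:normmarks}
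m_H(\Nm x)=
\begin{cases}
m_H(x)\,m_H(\bar x)&\text{if }H\subset G',\\
m_{H\cap G'}(x)(t^2)&\text{otherwise.}
\end{cases}
\end{equation}
This holds for $x=[S]t^d$ by counting fixed points, and the addition rule then gives it for all $x$.

A $G$-torsor $P$ over $k$ is also a $G'$-torsor $P'$ over $P/G'=\operatorname{Spec}k'$. We have
\begin{equation}\label{eq:compatible}
\rho_P(\Nm x)=\Res(\rho_{P'}(x)).
\end{equation}
For $x=[S]t^d$ this follows from $\Res(\A^1)=\A^2$ and the description of Weil restriction on finite \'etale schemes. The general case follows from \eqref{eq:res}.

\subsection{The two relations}

\begin{proposition}\label{prop:eta}
For $n=12$ and every quasi-projective $G$-variety $W$,
\[
\LL(\LL-1)^2\rho_W(\eta)=0\quad\text{in }\KV.
\]
For $n=6$, the same holds with $\theta_{2,3}$ in place of $\eta$.
\end{proposition}
\begin{proof}
Let $\zeta=e^{2\pi i/12}$. Let $r$ act on $\Lambda=\Z[\zeta]$ as multiplication by $\zeta$, and $s$ as complex conjugation. Put
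\[
\Lambda_0=\Z[\zeta^2],\qquad\Lambda_1=(1+\zeta)\Lambda_0.
\]
Since $rs((1+\zeta)z)=(1+\zeta)\bar z$, each $\Lambda_i$ is a $G_i$-lattice isomorphic to that of Lemma \ref{lem:hexagon}. Let $\tau_i\in B(G_i)[t]$ be the element given by that lemma, and put $\nu_i=\Nm(\tau_i)$.

The element $1+\zeta$ is a unit, because the minimal polynomial $t^4-t^2+1$ of $\zeta$ takes the value $1$ at $-1$. Hence $\Lambda=\Lambda_i\oplus r\Lambda_i=\Ind_{G_i}^G\Lambda_i$ for both $i$. So $\mathbb T_P(\Lambda)$ is the Weil restriction of a hexagonal torus from each of $P/G_0$ and $P/G_1$. By \eqref{eq:compatible},
\begin{equation}\label{eq:twoways}
\rho_P(\nu_0)=[\mathbb T_P(\Lambda)]=\rho_P(\nu_1).
\end{equation}

We compare the marks of $\nu_0$ and $\nu_1$ using \eqref{eq:normmarks}. They agree at every $H\subset\gen r$, because then $H\cap G_0=H\cap G_1$ consists of rotations. Suppose that $H$ contains a reflection, and put $d=|H\cap\gen r|$.

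If $d=4$, both groups $H\cap G_i$ are Klein four-groups. If $d=12$, they are the groups $G_i$. In both cases the marks agree.

If $d\mid6$, then $H$ lies in exactly one $G_i$. Conjugation by $r$ exchanges the two nonabelian subgroups of order $6$ of $G_i$, so we obtain
\[
\begin{array}{c|cccc}
d&1&2&3&6\\\hline
m_H(\nu_i)&(t^2-1)^2&(t^2+1)^2&t^4+t^2+1&(t^2-t+1)^2\\
m_H(\nu_{1-i})&(t^2-1)^2&(t^2+1)^2&t^4+t^2+1&t^4-t^2+1.
\end{array}
\]
Since $t^4-t^2+1-(t^2-t+1)^2=2t(t-1)^2$, Lemma \ref{lem:marks} shows that
\[
\nu_1-\nu_0=t(t-1)^2\eta\quad\text{in }B(G)[t].
\]
The first claim follows from \eqref{eq:twoways} and Lemma \ref{lem:spread}. For the second, apply the first to $G\times_{G_0}W$ and use $\eta|_{G_0}=\theta_{2,3}$.
\end{proof}

For distinct primes $p,q$, define the monic polynomial
\[
F_{p,q}(t)=(t^{pq}+t)(t^{p+q}+1)-(t^{pq+1}+1)(t^p+t^q).
\]

\begin{proposition}\label{prop:theta}
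For $n=pq$ and every quasi-projective $G$-variety $W$,
\[
F_{p,q}(\LL)\rho_W(\theta_{p,q})=0\quad\text{in }\KS.
\]
\end{proposition}
\begin{proof}
Let $\mathcal C_k$ be the cellular chain complex of $S^1/C_k$, namely
\[
\Z[G/C_k]\longrightarrow\Z[G/C_k\gen s]\oplus\Z[G/C_k\gen{rs}].
\]
The commutative square of covering maps gives a double complex
\[
\mathcal C_1\longrightarrow\mathcal C_p\oplus\mathcal C_q\longrightarrow\mathcal C_{pq}.
\]
Let $\mathcal C$ be its total complex.

After inverting $p$, the maps $\mathcal C_1\to\mathcal C_p$ and $\mathcal C_q\to\mathcal C_{pq}$ are quasi-isomorphisms, since they come from degree $p$ coverings of circles. They have $G$-equivariant sections, given by averaging over $C_p$. Their kernels are acyclic two-term complexes, hence contractible. So $\mathcal C[1/p]$ is equivariantly contractible, and a power of $p$ times $\mathrm{id}_{\mathcal C}$ is null-homotopic. The same holds for $q$. Therefore $\mathcal C$ is contractible, and its even and odd parts are isomorphic $G$-lattices.

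These parts are $\Z[S_+]$ and $\Z[S_-]$ for $G$-sets with $[S_+]-[S_-]=\theta_{p,q}$. The orbit lengths are $n,n,1,1,2p,2q$ for $S_+$, and $2n,2,p,p,q,q$ for $S_-$. By Lemma \ref{lem:marks}, the two sets become isomorphic over every proper subgroup. By Lemma \ref{lem:quasisplit}, the only nonzero mark of $Q_{S_-}-Q_{S_+}$ is then the one at $G$. It equals
\begin{multline*}
(t^{2n}-1)(t^2-1)(t^p-1)^2(t^q-1)^2\\
-(t^n-1)^2(t-1)^2(t^{2p}-1)(t^{2q}-1)=2c(t)F_{p,q}(t),
\end{multline*}
where $c(t)=(t-1)(t^p-1)(t^q-1)(t^n-1)$. Thus $Q_{S_-}-Q_{S_+}=cF_{p,q}\theta_{p,q}$.

The tori $\mathbb T_P(\Z[S_\pm])$ are isomorphic, so every $\rho_P$ kills this element. We conclude by Lemma \ref{lem:spread}, since $c(\LL)$ is invertible in $\KS$.
\end{proof}

\section{K3 surfaces with real multiplication}\label{sec:RM}

Let $U\subset\CC^2$ be the set of $(a,b)$ with $a\neq0$ and $4a^3+27(b\pm2)^2\neq0$ for both signs. For $(a,b)\in U$ and $m\in\{2,4,6,12\}$, consider the affine surface
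\[
V_m(a,b)\colon\ y^2=x^3+ax+b+D_m(w).
\]
It is smooth, because the critical values of $D_m$ lie in $\{2,-2\}$.

Let $\overline V_m(a,b)\to\PP^1_w$ be the associated relatively minimal elliptic surface. The complement of $V_m(a,b)$ is the union of the zero section and the fibre at infinity. All other fibres are irreducible. Tate's algorithm and the Shioda--Tate formula \cite{SS} give
\begin{equation}\label{eq:fibres}
\begin{array}{c|cccc}
m&2&4&6&12\\\hline
\overline V_m&\text{rational}&\text{rational}&\text{rational}&\text{K3}\\
\text{fibre at infinity}&\mathrm{IV}^*&\mathrm{IV}&E_0&E_0\\
\text{Mordell--Weil rank}&2&6&8&
\end{array}
\end{equation}
where $E_0$ is the elliptic curve $y^2=x^3+1$.

\begin{theorem}\label{thm:RM}
Let $(a,b)\in U$, $X=\overline V_{12}(a,b)$ and $Y=\overline V_{12}(a,-b)$.
\begin{enumerate}
\item[i)] We have $\LL(\LL-1)^2([X]-[Y])=0$ in $\KV$.
\item[ii)] The ring $\Z[\sqrt3]$ acts on $T(X)$, and $T(Y)$ is Hodge isometric to $T(X)_{2+\sqrt3}$.
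\item[iii)] For very general $(a,b)$, the surface $X$ has Picard rank $14$ and $\End(T(X)_\Q)=\Q(\sqrt3)$. In this case there is no Hodge isometry $T(X)_\Q\simeq T(Y)_\Q$.
\end{enumerate}
\end{theorem}
\begin{proof}
i) Let $W\subset\A^2\times\Gm$ be the surface
\[
y^2=x^3+ax+b+u^{12}+u^{-12}.
\]
Let the dihedral group $G$ of order $24$ act by $r(u)=\zeta u$ and $s(u)=u^{-1}$, where $\zeta=e^{2\pi i/12}$. For $k\mid6$, the coordinate $w=u^k+u^{-k}$ identifies $W/C_k\gen s$ with $V_{12/k}(a,b)$.

Put $v=e^{-2\pi i/24}u$. Then $rs$ acts by $v\mapsto v^{-1}$, and $u^{12}=-v^{12}$. So $W/C_k\gen{rs}$ has the equation $y^2=x^3+ax+b-D_{12/k}(w)$. The substitution $(x,y)\mapsto(-x,iy)$ identifies it with $V_{12/k}(a,-b)$.

Writing $\delta_m=[V_m(a,b)]-[V_m(a,-b)]$, we obtain
\[
\rho_W(\eta)=\delta_{12}-\delta_6-\delta_4+\delta_2.
\]
A rational elliptic surface has class $\LL^2+10\LL+1$. By \eqref{eq:fibres}, the class of $\overline V_m\setminus V_m$ does not depend on $b$. Hence $\delta_2=\delta_4=\delta_6=0$ and $\delta_{12}=[X]-[Y]$. Now apply Proposition \ref{prop:eta}.

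\smallskip
ii) Choose a smooth projective $G$-equivariant model $\widetilde W$ of $W$ on which the quotient maps become morphisms $f\colon\widetilde W\to X$ and $g\colon\widetilde W\to Y$. Put $M=T(\widetilde W)_\Q$. The transcendental lattice is a birational invariant of smooth projective surfaces. So for each subgroup $H$, pullback identifies the rational transcendental lattice of any such model of $W/H$ with $M^H$. In particular, $T(X)_\Q=M^{\gen s}$ and $T(Y)_\Q=M^{\gen{rs}}$ as Hodge structures.

Decompose $M=\bigoplus_{d\mid12}M_d$ according to the order $d$ of the eigenvalues of $r$. Each summand is $G$-stable. If $d<12$, then $r^6$ or $r^4$ acts trivially on $M_d$. As $V_6$ and $V_4$ are rational, such an $M_d$ has no nonzero vector fixed by $s$ or by $rs$. Thus both transcendental lattices lie in $M_{12}$, where $(r+r^{-1})^2=3$.

Consider the integral Hodge morphisms
\[
\varphi=g_*f^*\colon T(X)\to T(Y),\qquad\psi=f_*g^*\colon T(Y)\to T(X).
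\]
They are adjoint to each other. On $M$ we have $f^*f_*=1+s$ and $g^*g_*=1+rs$. For $x\in T(X)$ this gives
\[
f^*\psi\varphi(x)=(1+s)(1+rs)f^*x=(2+r+r^{-1})f^*x.
\]
So $\psi\varphi-2$ is an integral endomorphism with square $3$, which we denote by $\sqrt3$. Since $2+\sqrt3$ is a unit, $\psi\varphi$ is invertible. By symmetry, so is $\varphi\psi$. Hence $\varphi$ is an isomorphism, and
\[
\varphi(x)\cdot\varphi(y)=\bigl((2+\sqrt3)x\bigr)\cdot y .
\]

\smallskip
iii) We first bound the rank of $T(X)$. The Mordell--Weil groups of $\overline V_6$ and $\overline V_4$ are subgroups of that of $X$. They consist of the points over the fixed fields of $C_2\gen s$ and $C_3\gen s$ in $\CC(u)$. Their intersection is therefore the Mordell--Weil group of $\overline V_2$. By \eqref{eq:fibres}, their sum has rank $8+6-2=12$. So $X$ has Picard rank at least $14$, and $\dim T(X)_\Q\leq8$.

Next we show that the family has two moduli. An isomorphism of Jacobian elliptic surfaces $\overline V_{12}(a',b')\simeq\overline V_{12}(a,b)$ preserves $w=\infty$, the only zero of the $j$-invariant. So there are constants $\alpha,\beta,\lambda$, with $\alpha\lambda\neq0$, such that
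\[
a=\lambda^4a',\qquad b+D_{12}(\alpha w+\beta)=\lambda^6(b'+D_{12}(w)).
\]
Since $D_{12}=w^{12}-12w^{10}+\cdots$, we get $\beta=0$, $\alpha^2=1$ and $\lambda^6=1$. This leaves finitely many $(a',b')$. A K3 surface has only countably many elliptic fibrations with a chosen section. By the Torelli theorem, the local period maps of the family over $U$ therefore have countable fibres.

Let $F=\End(T(X)_\Q)$ and $l=\dim_FT(X)_\Q$. The periods compatible with this $F$-action on $T(X)_\Q$ form a manifold of dimension $l-2$ if $F$ is totally real, and $l-1$ if $F$ is a CM field \cite{Gee,GS}. The period domain contains only countably many such manifolds. The period of a very general $(a,b)$ therefore lies on none of dimension at most one.

By ii), $F$ contains $\Q(\sqrt3)$. If $F$ were a CM field, we would have $[F:\Q]\geq4$ and $l\geq3$, which contradicts $l\,[F:\Q]\leq8$. So $F$ is totally real and $l\geq4$. This forces $F=\Q(\sqrt3)$ and $\dim T(X)_\Q=8$.

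Finally, suppose that $h\colon T(X)_\Q\to T(Y)_\Q$ is a Hodge isometry. Then $h^{-1}\varphi\in F$ is self-adjoint, and ii) gives $(h^{-1}\varphi)^2=2+\sqrt3$. But $2+\sqrt3=(1+\sqrt3)^2/2$, and $2$ is not a square in $\Q(\sqrt3)$.
\end{proof}

\section{Kummer surfaces with complex multiplication}\label{sec:CM}

For a lattice $\Lambda\subset\CC$, write $e(\Lambda)=[\CC/\Lambda]\in\KV$.

\begin{lemma}\label{lem:diamond}
\begin{enumerate}
\item[i)] Let $\Lambda',\Lambda''\subset\Lambda$ be sublattices of distinct prime indices $p,q$. Then
\[
e(\Lambda')+e(\Lambda'')-e(\Lambda)-e(\Lambda'\cap\Lambda'')
\]
is of the form $\rho_W(\theta_{p,q})$.
\item[ii)] Let $E\to E'$ be an isogeny of elliptic curves of odd prime degree $q$, and let $C$ be any elliptic curve. Then
\[
[\Km(E\times C)]-[\Km(E'\times C)]-([E]-[E'])([C]-[\PP^1])
\]
is of the form $\rho_W(\theta_{2,q})$.
\end{enumerate}
\end{lemma}
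\begin{proof}
i) Take $W=\CC/(\Lambda'\cap\Lambda'')$. Let $r$ be translation by a generator of $\Lambda/(\Lambda'\cap\Lambda'')$, and let $s=-1$. The quotient by any subgroup containing a reflection is $\PP^1$. So $\rho_W$ kills $\Delta(\gen s)$ and $\Delta(\gen{rs})$, and $-\rho_W(\Delta(1))$ is the stated class.

ii) Let $x_0$ generate the kernel of the isogeny. Take $W=E\times C$, with
\[
r(x,y)=(x+x_0,-y),\qquad s(x,y)=(-x,y).
\]
Then $C_2$ acts by negating $y$, and $C_q$ acts by translations. The four quotients in $\Delta(\gen s)$ are two copies of $\PP^1\times C$ and two of $\PP^1\times\PP^1$, and they cancel.

The involution $rs$ is conjugate to $-1$ by a translation, and the quotients by $C_2\gen{rs}$ and $C_{2q}\gen{rs}$ are both $\PP^1\times\PP^1$. Hence
\[
\rho_W(\Delta(\gen{rs}))=[(E\times C)/{\pm1}]-[(E'\times C)/{\pm1}].
\]
Resolving the nodes adds $16\LL$ to each term. Finally, $\rho_W(\Delta(1))=([E]-[E'])([C]-[\PP^1])$.
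\end{proof}

The primes $2$ and $3$ already give arbitrarily large classes.

\begin{theorem}\label{thm:many}
For every $N$ there are elliptic curves $E_1,\dots,E_N$ with the following property. For every elliptic curve $C$ without complex multiplication, the surfaces $X_j=\Km(E_j\times C)$ satisfy
\[
\LL(\LL-1)^2([X_i]-[X_j])=0\quad\text{in }\KV,
\]
and the Hodge structures $T(X_j)$ are pairwise non-isomorphic.
\end{theorem}
\begin{proof}
Let $K=\Q(\sqrt{-7})$ and $\pi=(1+\sqrt{-7})/2$, an element of norm $2$. Put $M_l=\Z+3^l\OO_K$. No positive power of $\pi$ lies in $\Z$, so we can choose $k$ with $\pi,\dots,\pi^N\notin M_k$. Set
\[
\Lambda_j=M_k\cap\pi^j\OO_K,\qquad E_j=\CC/\Lambda_j.
\]

Write $\equiv$ for congruence modulo the annihilator of $\LL(\LL-1)^2$. By Lemma \ref{lem:diamond} i) and Proposition \ref{prop:eta}, the congruence class of
\[
e(M_l\cap\pi^{j+1}\OO_K)-e(M_l\cap\pi^j\OO_K)
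\]
is independent of $l$. It vanishes for $l=0$, where the two lattices are homothetic. Hence $[E_i]\equiv[E_j]$ for all $i,j$.

Each $E_j$ is joined to $\CC/\pi^j\OO_K\simeq\CC/\OO_K$ by a chain of isogenies of degree $3$. By Lemma \ref{lem:diamond} ii) and Proposition \ref{prop:eta}, the congruence class of $[X_j]-[E_j]([C]-[\PP^1])$ is independent of $j$. Thus $[X_i]\equiv[X_j]$.

As a Hodge structure, $T(X_j)=H^1(E_j,\Z)\otimes H^1(C,\Z)$. The Hodge group of $E_j\times C$ is the product of a one-dimensional torus and $\operatorname{SL}(H^1(C,\Q))$. So every Hodge morphism $T(X_i)\to T(X_j)$ has the form $h\otimes\mathrm{id}$ for a Hodge morphism $h\colon H^1(E_i,\Z)\to H^1(E_j,\Z)$. It therefore suffices to show that the $E_j$ are pairwise non-isomorphic.

Suppose that $\lambda\Lambda_j=\Lambda_i$ with $i>j$. Since $\Lambda_j\OO_K=\pi^j\OO_K$, we have $\lambda=\pm\pi^{i-j}$. Both lattices have $3$-adic completion $M_k\otimes\Z_3$, so $\lambda\in M_k$. This contradicts the choice of $k$.
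\end{proof}

To use all primes, we must remove the multipliers $F_{p,q}$.

\begin{lemma}\label{lem:vary}
Let $p_1,\dots,p_l$ be primes, not necessarily distinct. If $x\in\KS$ is killed by $\prod_iF_{p_i,q}(\LL)$ for infinitely many primes $q$, then $x=0$.
\end{lemma}
\begin{proof}
Suppose that $x\ne0$. Its annihilator in $\Z[t,t^{-1},(t^m-1)^{-1}:m\geq1]$ lies in a maximal ideal. The image $z$ of $t$ in the residue field is a root of a monic integer polynomial, and is neither zero nor a root of unity. So the residue field has characteristic zero. By Kronecker's theorem, we may embed $\Q(z)$ in $\CC$ so that $|z|>1$.

For some fixed $p=p_i$, we have $F_{p,q}(z)=0$ for infinitely many $q$. This is impossible, because
\[
\lim_{q\to\infty}z^{-pq-q}F_{p,q}(z)=z^p-z\neq0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:CM}
Let $\OO$ be an order in an imaginary quadratic field $K\subset\CC$. Let $I,I'$ be invertible $\OO$-ideals with the same image in $\Pic\OO_K$, and put $E=\CC/I$ and $E'=\CC/I'$. Then, for every elliptic curve $C$,
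\[
[E]=[E']\quad\text{and}\quad[\Km(E\times C)]=[\Km(E'\times C)]\quad\text{in }\KS.
\]
\end{proposition}
\begin{proof}
Put $\Lambda=I\OO_K$ and choose a chain $\Lambda=M_0\supset\dots\supset M_l=I$ with prime indices $p_1,\dots,p_l$. By \cite[Theorem 9.12]{Cox}, for infinitely many primes $q\notin\{2,p_1,\dots,p_l\}$ there is an invertible $\OO$-ideal $\mathfrak q$ of norm $q$ with $\mathfrak qI\simeq I'$.

Fix such a $q$. By hypothesis, $\mathfrak q\OO_K=\pi\OO_K$ for some $\pi$. Each $M_i\cap\pi\Lambda$ has index $q$ in $M_i$, and so $I\cap\pi\Lambda=\mathfrak qI$. Apply Lemma \ref{lem:diamond} i) and Proposition \ref{prop:theta} to each step of the chain and add the results. We find that $\prod_iF_{p_i,q}(\LL)$ kills
\[
e(I)+e(\pi\Lambda)-e(\Lambda)-e(\mathfrak qI)=[E]-[E'].
\]
Lemma \ref{lem:vary} gives $[E]=[E']$.

For each of these $q$, there is an isogeny $E\to E'$ of degree $q$. Lemma \ref{lem:diamond} ii) and Proposition \ref{prop:theta} now show that $F_{2,q}(\LL)$ kills the difference of the classes of the Kummer surfaces. Apply Lemma \ref{lem:vary} again.
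\end{proof}

We recall the classification of K3 surfaces of Picard rank $20$ \cite{SI,SM}. Pairing with a holomorphic two-form embeds $T(X)$ in $\CC$. Up to homothety, the image is an invertible ideal $I$ of the order $\OO=\End(T(X))$. The intersection form is $z\mapsto2m\,z\bar z/N(I)$ for a positive integer $m$, so
\[
\disc T(X)=m^2|\disc\OO|.
\]
The triple $(\OO,[I],m)$, with $[I]\in\Pic\OO$, determines $X$, and every triple occurs. The surface $X$ is a Kummer surface exactly when $m$ is even. In that case
\begin{equation}\label{eq:SM}
X\simeq\Km(\CC/I\times\CC/\OO'),\qquad\OO'=\Z+\tfrac m2\OO.
\end{equation}

\begin{theorem}\label{thm:class}
Let $X$ be a Kummer surface of Picard rank $20$ with triple $(\OO,[I],m)$, and let $K=\OO\otimes\Q$. For a K3 surface $Y$, the following are equivalent:
\begin{enumerate}
\item[i)] $[X]=[Y]$ in $\KS$;
\item[ii)] $[X]=[Y]$ in $\Mh$;
\item[iii)] $H^2(X,\Z)$ and $H^2(Y,\Z)$ are stably isomorphic;
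\item[iv)] $Y$ has Picard rank $20$ and triple $(\OO,[I'],m)$, where $I'$ and $I$ have the same image in $\Pic\OO_K$.
\end{enumerate}
There are exactly $|\Pic\OO|/|\Pic\OO_K|$ such $Y$, and no two are $D$-equivalent.
\end{theorem}
\begin{proof}
Clearly i) implies ii), and ii) implies iii) by Lemma \ref{lem:hodge}. By \eqref{eq:SM} and Proposition \ref{prop:CM}, iv) implies i).

Assume iii). By Lemma \ref{lem:hodge}, $T(X)\oplus H\simeq T(Y)\oplus H$ for some $H$, which we may take to be torsion-free. So $T(X)_\Q\simeq T(Y)_\Q$, and $Y$ has Picard rank $20$ with the same field $K$. Let $(\OO_Y,[I'],m')$ be its triple.

Passing to the $T(X)_\Q$-isotypic parts gives a $K$-linear isomorphism carrying $I\oplus M$ to $I'\oplus M$, where $M$ is a lattice in a $K$-vector space. Taking $\OO_K$-spans and then determinants gives $I\OO_K\simeq I'\OO_K$.

By \cite[Lemma 2.2]{Efi}, stable isomorphism implies that each of $T(X)$ and $T(Y)$ is a direct summand of a power of the other. Hodge morphisms between these are $K$-linear, so each lattice is preserved by the order of the other. Hence $\OO_Y=\OO$. The equality of discriminants in Lemma \ref{lem:hodge} now gives $m'=m$. This proves iv).

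The count follows from iv), since $\Pic\OO\to\Pic\OO_K$ is surjective. A Hodge isometry of transcendental lattices preserves the triple, so $D$-equivalent K3 surfaces of Picard rank $20$ are isomorphic.
\end{proof}

\section{Applications and challenges}\label{sec:app}

We first pass to Hilbert schemes of points.

\begin{theorem}\label{thm:HK}
If K3 surfaces $X$ and $Y$ have the same class in $\KS$, then so do $X^{[n]}$ and $Y^{[n]}$ for all $n$. Consequently, for every $n\geq1$ there are arbitrarily many projective hyperk\"ahler manifolds of dimension $2n$ with the same class in $\KS$, no two of which are $D$-equivalent.
\end{theorem}
\begin{proof}
The series $Z_V(z)=\sum_n[\operatorname{Sym}^nV]z^n$ extends to all $x\in\KV$ by the rule $Z_{x+y}=Z_xZ_y$. Totaro's lemma and G\"ottsche's formula \cite{Got} state that
\[
Z_{\LL x}(z)=Z_x(\LL z),\qquad
\sum_{n\geq0}[X^{[n]}]z^n=\prod_{k\geq1}Z_X(\LL^{k-1}z^k).
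\]
Regard these series as having coefficients in $\KS$. If $Z_{\LL x}=1$, then $Z_x=1$. If $Z_{(\LL^m-1)x}=1$, then $Z_x(\LL^mz)=Z_x(z)$. For $j\geq1$, the unit $\LL^{mj}-1$ then kills the coefficient of $z^j$, so again $Z_x=1$.

By hypothesis, a product of factors $\LL$ and $\LL^m-1$ kills $[X]-[Y]$. Removing these factors one at a time gives $Z_X=Z_Y$, which proves the first claim.

For the second, take the surfaces of Theorem \ref{thm:many}. The Hodge structures $T(X_j^{[n]})=T(X_j)$ are pairwise non-isomorphic, so no two of the $X_j^{[n]}$ are $D$-equivalent.
\end{proof}

The factor $(\LL-1)^2$ cannot be dropped from Theorem \ref{thm:RM}. This follows from a variant of the signature, which sends $\LL$ to $-1$.

\begin{proposition}\label{prop:notL}
The surfaces $X,Y$ of Theorem \ref{thm:RM} iii) are not $L$-equivalent.
\end{proposition}
\begin{proof}
Put $V=T(X)_\Q$ and $F=\End(V)=\Q(\sqrt3)$. For $Z$ smooth and projective of dimension $2d$, the $F$-vector space
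\[
\Hom_{\mathrm{Hodge}}\bigl(V,H^{2d}(Z,\Q)(d-1)\bigr)
\]
has a nondegenerate symmetric form $(f,g)\mapsto f^\dagger g\in F$, where $f^\dagger$ is the adjoint for the cup products. Let $w(Z)$ be its class in the Witt group of $F$. In odd dimensions put $w(Z)=0$.

Let $\widetilde Z$ be the blow-up of $Z$ in a smooth centre $Z'$ of codimension $c$, with exceptional divisor $D$. In the projective bundle and blow-up decompositions of middle cohomology, the summands $H^j(Z')$ with $j>\dim Z'$ span an isotropic sub-Hodge structure. They pair perfectly with the summands having $j<\dim Z'$. So only the summand with $j=\dim Z'$ contributes to the Witt class, with sign $+$ in $D$ and $-$ in $\widetilde Z$. This gives
\[
\bigl(w(D),w(\widetilde Z)\bigr)=
\begin{cases}
\bigl(w(Z'),\,w(Z)\bigr)&c\text{ odd},\\
\bigl(0,\,w(Z)-w(Z')\bigr)&c\text{ even}.
\end{cases}
\]
By Bittner's presentation \cite{Bit}, $w$ extends additively to $\KV$. It satisfies $w(\LL x)=-w(x)$, because $w(Z\times\PP^1)=0$.

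Now $w(X)=\gen1$ and $w(Y)=\gen{2+\sqrt3}$. These classes differ, since $2+\sqrt3$ is not a square in $F$.
\end{proof}

Two problems remain. We do not know whether Theorem \ref{thm:class} holds for K3 surfaces of Picard rank $20$ that are not Kummer surfaces, since our proof needs the product description \eqref{eq:SM}. We also do not know whether two distinct surfaces in Theorem \ref{thm:many} can be $L$-equivalent. Conjecture \ref{conj} predicts that they cannot, and an invariant that proves this has to detect a class killed by $(\LL-1)^2$.

\end{document}
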